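\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
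\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Irreducibility and parabolic parameters of period $2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P15, 11R09, 37P20}

\begin{abstract}
The parameters $c$ for which $z^2+c$ has a cycle of period $m$ whose multiplier is a primitive $q$-th root of unity are the roots of a polynomial $\Delta_{qm,m}\in\ZZ[c]$. Morton and Vivaldi conjectured in 1995 that these polynomials are irreducible. We consider the case that $m$ and $q$ are powers of $2$, and we prove the conjecture whenever $q\geq C(\log m)^{3/2}$, where $C$ is an absolute constant. For all the remaining powers $q\geq 2$, we show that there are $O((\log m)^3)$ irreducible factors, each of degree at least $2^{m-O((\log m)^3)}$. It follows that the $k$-th period-doubling bifurcation point of the logistic map has algebraic degree $2^{2^{k-1}-O(k^3)}$.
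\end{abstract}

\maketitle

\section{Introduction}
Let $f\in\CC[z]$ be a polynomial, and write $f^i$ for its $i$-th iterate. A point $x\in\CC$ has \emph{exact period} $m$ if $m$ is the least positive integer with $f^m(x)=x$. The number $(f^m)'(x)$ depends only on the cycle through $x$ and is called its \emph{multiplier}. The cycle is \emph{parabolic} if its multiplier is a root of unity.

This paper concerns the quadratic family
\[ f_c(z):=z^2+c, \]
and in particular its \emph{parabolic parameters}, the values of $c$ for which $f_c$ has a parabolic cycle. These are the roots of the hyperbolic components of the Mandelbrot set. To obtain equations for them, one starts from the dynatomic polynomial
\[ \Phi_m(z,c):=\prod_{d|m}\big(f_c^d(z)-z\big)^{\mu(m/d)}, \]
where $\mu$ is the M\"obius function. There is a polynomial $\delta_m(x,c)\in\ZZ[x,c]$, monic in $x$, such that
\[ \delta_m(x,c)^m=\prod_{\Phi_m(z,c)=0}\big(x-(f_c^m)'(z)\big). \]
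For $q\geq 2$, Morton and Vivaldi \cite{MV} defined the \emph{delta factor}
\[ \Delta_{qm,m}(c):=\prod_{\zeta}\delta_m(\zeta,c)\in\ZZ[c], \]
where $\zeta$ runs over the primitive $q$-th roots of unity. They defined $\Delta_{n,n}$ by the identity $\delta_n(1,c)=\prod_{m|n}\Delta_{n,m}(c)$. The roots of $\Delta_{qm,m}$ are simple \cite[Proposition~3.2]{MV}, and they are the parameters with a cycle of exact period $m$ whose multiplier has order $q$. The following conjecture is made in \cite{MV}; see also \cite[Exercise~4.12(e)]{Sil}.

\begin{conj}[Morton--Vivaldi]
\label{conj:MV}
For all $m,q\geq 1$, the polynomial $\Delta_{qm,m}$ is irreducible over $\QQ$.
\end{conj}

For $m\leq 2$, Conjecture~\ref{conj:MV} reduces to the irreducibility of cyclotomic polynomials \cite[Corollary~3.7]{MV}. Koizumi, Murakami, Sano, and Takehira \cite{KMST} proved it for $m=3$. They also showed how to pass from one delta factor that is irreducible modulo a suitable prime to infinitely many irreducible delta factors of the same period, such as $\Delta_{8\cdot 11^i,4}$. Other arithmetic results include the integrality of $4c$ for parabolic $c$ \cite{Bousch14,Milnor14}, and the classification of the parabolic parameters that are totally real \cite{BK} or quadratic \cite{MST}. To our knowledge, however, the literature contains no family of delta factors of unbounded period that has been proved irreducible. Our first result provides such a family.

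\begin{thm}
\label{thm:irred}
There is an absolute constant $C$ with the following property. Let $m=2^k$ with $k\geq 1$, and let $q\geq 2$ be a power of $2$. If $q\geq Ck^{3/2}$, then $\Delta_{qm,m}$ is irreducible over $\QQ$.
\end{thm}

Thus Conjecture~\ref{conj:MV} holds for almost all pairs of powers of $2$. Indeed, among the $a+1$ delta factors of $\delta_{2^a}(1,c)$, all but at most $\frac32\log_2 a+O(1)$ are irreducible. For a fixed period, Theorem~\ref{thm:irred} is a case of Hilbert irreducibility at roots of unity, in the spirit of Dvornicich and Zannier \cite{DZ}. Its main content is the dependence on the period: the degree of $\delta_m$ in $c$ is doubly exponential in $k$.

The most classical case of Conjecture~\ref{conj:MV} is that of period doubling, where $q=2$. We do not prove irreducibility in that case, but we show that each factor has nearly the conjectured degree on a logarithmic scale.

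\begin{thm}
\label{thm:degree}
There is an absolute constant $C$ with the following property. Let $m=2^k$ with $k\geq 1$, and let $q\geq 2$ be any power of $2$. Then $\Delta_{qm,m}$, which has degree $q(2^m-2^{m/2})/4$, has at most $Ck^3$ irreducible factors over $\QQ$. Each of them has degree at least $q\,2^{m-Ck^3}$.
\end{thm}

Let $B_1=3$, $B_2=1+\sqrt6$, $B_3,\ldots$ be the period-doubling bifurcation points of the logistic map $x\mapsto Tx(1-x)$, so that at $T=B_{k+1}$ there is a cycle of period $2^k$ and multiplier $-1$. The numbers $B_2$ and $B_3$ have degrees $2$ and $12$. Bailey and Broadhurst \cite{BB} found a polynomial of degree $240$ for $B_4$ by integer relation methods, and Kotsireas and Karamanos \cite{KK} confirmed it by an exact computation. Conjecture~\ref{conj:MV} predicts that the upper bound below is always attained.

\begin{cor}
\label{cor:logistic}
Let $k\geq1$ and $m=2^k$. With $C$ as in Theorem~\ref{thm:degree}, we have
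\[ 2^{m-Ck^3}\leq [\QQ(B_{k+1}):\QQ]\leq 2^m-2^{m/2}. \]
\end{cor}

\begin{proof}
The logistic map with parameter $T$ is conjugate to $f_c$ for $c=T(2-T)/4$. If $T=B_{k+1}$, then $c$ is a root of $\Delta_{2m,m}$. Since $[\QQ(T):\QQ(c)]\leq 2$, both bounds follow from Theorem~\ref{thm:degree}.
\end{proof}

Both theorems rest on the following description of the delta factors over $\QQ_2$.

\begin{thm}
\label{thm:local}
Let $m,q\geq 2$ be powers of $2$. Then $\Delta_{qm,m}$ has exactly $m/2$ irreducible factors over $\QQ_2$. Their degrees are $q\,2^{j-3}$ for $m/2<j\leq m$, and each defines a totally ramified extension of $\QQ_2$.
\end{thm}

The reason for Theorem~\ref{thm:local} is that $y^2+Ty$ reduces modulo $2$ to the Carlitz module, whose torsion of prime-power level is totally ramified at that prime; see \cite{Hayes}. The harder task is to show that different $2$-adic factors belong to the same factor over $\QQ$. We do this by two constructions of auxiliary polynomials. The first plays a congruence against the product formula, as in Dobrowolski's method \cite{Dob}. The second is modeled on the algebraicity criteria of Andr\'e \cite[Chapter~VIII]{Andre} and of Calegari, Dimitrov, and Tang \cite{CDT}.

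\begin{remark}
The constants in Theorems~\ref{thm:irred} and~\ref{thm:degree} are effective but very large. Our arguments do not apply to $q=1$, or to periods that are not powers of $2$.
\end{remark}

In Section~\ref{sec:local}, we prove Theorem~\ref{thm:local} and attach to each factor over $\QQ$ an integer $r\geq0$, called its depth. Section~\ref{sec:aux} constructs the first auxiliary polynomial. We use it in Section~\ref{sec:upper} to bound the depth from above, which gives Theorem~\ref{thm:degree}. Finally, in Section~\ref{sec:lower} we bound a nonzero depth from below and deduce Theorem~\ref{thm:irred}.

\section{The factorization over $\QQ_2$}
\label{sec:local}
From now on, $m$ and $q\geq2$ are powers of $2$, and $e:=qm/2$. We fix an embedding $\Qbar\hookrightarrow\CC_2$, and we normalize the valuation $v$ on $\CC_2$ by $v(2)=1$. Put
\[ t:=T-1,\qquad f(y):=y^2+Ty,\qquad F(y):=f(y)-y=y(y+t). \]
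The substitution $z=y+T/2$ conjugates $f$ to $f_c$, where $c=T(2-T)/4$. We also write
\[ y_i:=f^i(y),\qquad \lambda:=(f^m)'(y)=\prod_{i=0}^{m-1}(T+2y_i),\qquad \Lambda:=\lambda^{q/2}+1, \]
and we define
\[ \calZ=\calZ(m,q):=\big\{(T,y)\in\Qbar^2 : y\neq0,\ f^m(y)=y,\ \Lambda=0\big\}. \]

Two elementary facts will be used repeatedly. Write $i\preceq s$ if $\binom{s}{i}$ is odd, that is, if every binary digit of $i$ is at most the corresponding digit of $s$. Since $f$ is additive modulo $2$, for any power $\rho$ of $2$ we have
\begin{equation}
\label{eq:mod2}
F^{s\rho}(y)\equiv\sum_{i\preceq s}y_{i\rho}\pmod{2\ZZ[T,y]}.
\end{equation}
In particular, $F^\rho(y)\equiv f^\rho(y)-y$. Second, for $x,t\in\CC_2$ we have
\begin{equation}
\label{eq:linear}
v\big(F^s(x)\big)=v(x)+s\,v(t)\qquad\text{if } v(x)>v(t)\geq0 .
\end{equation}

\begin{lemma}
\label{lem:type}
Let $(T,y)\in\calZ$. Then $T$ and $y$ are algebraic integers, $v(t)=1/e$, and there is an integer $1\leq j\leq m$ such that
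\[ v(y)=\frac{1}{e\,2^{j-1}}\qquad\text{and}\qquad v\big(F^{j-1}(y)+t\big)>v(t). \]
Moreover, $v(F^i(y))>v(t)$ if and only if $i\geq j$.
\end{lemma}

We call $j$ the \emph{type} of the point $(T,y)$.

\begin{proof}
The numbers $w_i:=T+2y_i$ form a periodic sequence with $w_i^2=T^2-2T+2w_{i+1}$. Suppose that $|T|>1$ for some non-archimedean absolute value. Considering the largest $|w_i|$ shows that $|w_i|\leq|T|$ for all $i$, and then the recursion gives $|w_i|=|T|$. This contradicts $|\lambda|=1$. Hence $T$ is an algebraic integer, and so is $y$.

Let $\Gamma:=(f^m(y)-y)/y\in\ZZ[T,y]$ and $u_i:=F^i(y)$. Reducing modulo $2$, and evaluating at $t=y=0$, we find that
\begin{equation}
\label{eq:LG}
\Lambda=t^e+2(1+G_1)\qquad\text{and}\qquad \Gamma=\prod_{i=0}^{m-1}(u_i+t)+2G_2
\end{equation}
for some $G_1,G_2$ in the ideal $\la t,y\ra$ of $\ZZ[T,y]$. At our point, the first equation gives $v(t)>0$, and the second then gives $v(y)>0$. It follows that $v(t)=1/e$, and that
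\[ \sum_{i=0}^{m-1}v(u_i+t)>1\geq m\,v(t). \]
So $v(u_{j-1}+t)>v(t)$ for some $1\leq j\leq m$, and hence $v(u_{j-1})=v(t)$. The sequence $v(u_i)$ is strictly increasing as long as it is finite, and $v(u_{i+1})=2v(u_i)$ whenever $v(u_i)<v(t)$. The remaining claims follow.
\end{proof}

\begin{prop}
\label{prop:count}
For each $1\leq j\leq m$, there are exactly $e\,2^{j-1}$ points of type $j$ in $\calZ$, and they are conjugate over $\QQ_2$. For each of them, $\QQ_2(T,y)$ is totally ramified over $\QQ_2$, with uniformizer $y$. If $m\geq2$, then $y$ has exact period $m$ if and only if $j>m/2$.
\end{prop}

\begin{proof}
Let $A:=\ZZ_2[[t,y]]/\la\Lambda,\Gamma\ra$. By \eqref{eq:LG}, the ring $A/2A$ has dimension $e(2^m-1)$ over $\FF_2$. Thus $\Lambda,\Gamma,2$ is a regular sequence, and $A$ is a free $\ZZ_2$-module of rank $e(2^m-1)$. In addition,
\[ A/yA=\ZZ_2[[t]]/\la T^e+1,\,T^m-1\ra=\FF_2[[t]]/\la t^m\ra, \]
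so the determinant of multiplication by $y$ on $A$ has valuation $m$. In particular, $y$ vanishes at no $\CC_2$-point of $A$. By Lemma~\ref{lem:type}, these points are exactly the elements of $\calZ$.

A point of type $j$ generates a field whose ramification index is divisible by $e\,2^{j-1}$. The number of such points, counted with multiplicity, is therefore $a_je\,2^{j-1}$ for an integer $a_j\geq0$. The rank and the determinant computed above give
\[ \sum_{j=1}^m a_j2^{j-1}=2^m-1\qquad\text{and}\qquad\sum_{j=1}^m a_j=m. \]
The binary expansion is the only way of writing $2^m-1$ as a sum of $m$ powers of $2$. Hence every $a_j$ equals $1$, which proves the first two statements.

The points of $\calZ(m,q)$ of smaller period form the set $\calZ(m/2,2q)$, which has the same value of $e$. By what we have just proved, it accounts for all the points of type at most $m/2$, and for no others.
\end{proof}

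Recall that every parabolic cycle of $f_c$ attracts the orbit of the critical point $0$; see \cite[Theorem~10.15]{MilnorBook}. So if $c$ is parabolic, then $f_c$ has only one parabolic cycle, the orbit of $0$ is infinite, and $c$ lies in the Mandelbrot set.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The map $(T,y)\mapsto T(2-T)/4$ is Galois equivariant and sends the points of type $j>m/2$ onto the roots of $\Delta_{qm,m}$. Since the parabolic cycle is unique and $T\neq1$, the fiber through $(T,y)$ consists of the $2m$ points $(T,y_i)$ and $(2-T,y_i+t)$. All of them have the same type $j$, because $y_i+T$ is a $2$-adic unit and $v(y)<v(t)$ for $j\geq2$. By Proposition~\ref{prop:count}, the points of type $j$ thus give a single conjugacy class of $e\,2^{j-1}/(2m)=q\,2^{j-3}$ roots, each lying in a totally ramified extension of $\QQ_2$.
\end{proof}

For the rest of the paper, let $m=2^k$ with $k\geq1$. By the proof just given, the irreducible factors of $\Delta_{qm,m}$ over $\QQ$ correspond to the blocks $J$ of a partition of $\{m/2+1,\ldots,m\}$. The set $\calZ_J$ of points with type in $J$ is a single Galois orbit over $\QQ$, and the corresponding factor has degree $\sum_{j\in J}q\,2^{j-3}$. We define the \emph{depth} of this factor to be
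\[ r:=m-\max J. \]
Then $0\leq r<m/2$, and different factors have different depths.

We close this section with two further properties of the points of $\calZ$.

\begin{lemma}
\label{lem:facts}
Let $(T,y)\in\calZ$, and let $\calO$ be the ring of integers of $\QQ_2(T,y)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All complex conjugates of $T$ and of the $y_i$ have absolute value at most $4$.
\item Let $p\in\ZZ[T]$ be nonzero of degree less than $e$. Then $p(T)\in t^x(1+t\calO)$ for some integer $x\geq0$. If $p=2$, then $x=e$, and if $p\not\equiv0\pmod 2$, then $x<e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c$ in the Mandelbrot set, the periodic points of $f_c$ satisfy $|z|\leq2$. Applying this to $T/2$ and $y_i+T/2$ proves (a).

For (b), note that $\Lambda\equiv T^e+1+qT^{e-1}\sum_{i<m}y_i\pmod 4$. By \eqref{eq:mod2}, the sum is congruent modulo $2$ to $F^{m-1}(y)$, so it lies in $t\calO$ by Lemma~\ref{lem:type}. Hence $t^e+2\in 2t\calO$, and so $2\in t^e(1+t\calO)$. Now write $p=\sum_{i<e}p_it^i$ with $p_i\in\ZZ$. Each nonzero term lies in $t^{ev(p_i)+i}(1+t\calO)$, and these exponents are distinct. Take $x$ to be the least of them.
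\end{proof}

\section{An auxiliary polynomial}
\label{sec:aux}
On a factor of large depth, a few points of the cycle satisfy an additive relation modulo a fixed power of $2$. In this section, we convert such a congruence into an exact polynomial equation.

Fix a power $g\geq2$ of $2$ and an integer $\gamma\geq0$, and set
\begin{equation}
\label{eq:params}
\ell:=\gamma+\log_2g,\quad a:=30\ell,\quad D:=2^a,\quad w:=ga,\quad M:=2^{16}ga^2.
\end{equation}
Then $g\,2^\gamma M\leq D$. Let $\calR:=\ZZ[T,Y_0,\ldots,Y_{g-1}]$. The linear forms
\[ U_s:=\sum_{i\preceq s}Y_i\qquad(0\leq s<g) \]
are another system of coordinates for $\calR$ over $\ZZ[T]$. Define
\[ \Psi:=U_{g-1}=\sum_{i<g} Y_i,\qquad \Theta:=F^\gamma(\Psi),\qquad
\Xi:=\begin{cases}\Psi&\text{if }\gamma=0,\\ F^{\gamma-1}(\Psi)+t&\text{if }\gamma\geq1.\end{cases} \]
Note that $\Theta=\Xi(\Xi-t)=F(-\Xi)$ if $\gamma\geq1$.

\begin{prop}
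\label{prop:aux}
There is a polynomial $P\in\calR$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ has total degree at most $2^{32\ell}$ and lies in the group $\calS$ defined below.
\item $P\notin\la2,\Xi^M\ra$.
\item Let $T,Y_0,\ldots,Y_{g-1}$ be algebraic integers for which $\Theta^2/2$ is an algebraic integer. If all complex conjugates of $T$ and of every $f^b(Y_i)$ have absolute value at most $4$, then $P(T,Y_0,\ldots,Y_{g-1})=0$.
\end{enumerate}
\end{prop}

Let $\calM\subseteq\calR$ be the $\ZZ[T]$-module of polynomials of degree less than $D$ in each $Y_i$. The products of distinct elements of the $w$-element set $\{f^b(Y_i): i<g,\ b<a\}$ form a basis of $\calM$; we call them \emph{standard products}. We write $\calS\subseteq\calM$ for the group of linear combinations of standard products whose coefficients have degree less than $w$ in $T$.

We need two other bases. For $\nu=(\nu_0,\ldots,\nu_{g-1})$, let
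\[ U^{[\nu]}:=\prod_{s<g}\ \prod_{2^b\preceq\nu_s}F^b(U_s), \]
and let $|\nu|$ be the number of factors. The $s$-th inner product is monic of degree $\nu_s$ in $U_s$, so the $U^{[\nu]}$ form a $\ZZ[T]$-basis of $\calR$. If $\Omega$ is either $\Theta$ or $\Xi$, then so do the elements
\[ \Omega^l\,U^{[\nu]}\qquad\text{with } l\geq0\text{ and }\nu_{g-1}<\deg_\Psi\Omega. \]
We call the coefficients of a polynomial in this last basis its \emph{$\Omega$-coordinates}, and we call $l$ the \emph{level} of the coordinate. The next two lemmas will be used to count congruence classes.

\begin{lemma}
\label{lem:coords}
Let $P\in\calS$, let $\Omega\in\{\Theta,\Xi\}$, and let $n\geq1$. Then each $\Omega$-coordinate of $P$ of level less than $n$ is congruent modulo $2^n$ to a polynomial of degree less than $2w+3an$.
\end{lemma}

\begin{proof}
\textbf{Step 1}.
Let $W_d$ be the $\ZZ$-span of the elements $T^iU^{[\nu]}$ with $i+|\nu|\leq d$. The identity $F^b(U_s)^2=F^{b+1}(U_s)-tF^b(U_s)$ removes a repeated factor without increasing the total number of factors. Hence $W_dW_{d'}\subseteq W_{d+d'}$.

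Let $V\subseteq W_1$ be the $\ZZ$-span of all the $F^b(U_s)$. We claim that
\begin{equation}
\label{eq:weights}
f^b(Y_i)\in V+\sum_{l\geq1}2^lW_{l(b+1)}\qquad\text{for all } b\geq0.
\end{equation}
This is clear for $b=0$. Suppose that $f^b(Y_i)=x+x'$, with $x\in V$ and $x'$ in the sum. Then
\[ f^{b+1}(Y_i)=f(x)+x'^2+(2x+T)x'. \]
Here $f(x)=x+F(x)\in V+2W_2$, and the other two terms lie in $\sum_{l\geq1}2^lW_{l(b+1)+1}$. This proves \eqref{eq:weights} by induction.

Multiplying at most $w$ such factors, we obtain $\calS\subseteq\sum_{l\geq0}2^lW_{2w-1+la}$. So modulo $2^n$, the coefficient of each $U^{[\nu]}$ in $P$ has degree at most $2w-1+a(n-1)$.

\medskip
\textbf{Step 2}.
Only indices with $\nu_{g-1}<gD\leq2^{2a}$ occur in $P$. Each corresponding $U^{[\nu]}$ is the product of some $U^{[\nu']}$ with $\nu'_{g-1}<\deg_\Psi\Omega$, of factors $F^b(\pm\Omega)$ with $b<2a$, and of at most one factor $\Omega-t$. By induction on $b$, the coefficient of $X^l$ in $F^b(X)$ has degree at most $lb$ in $T$. Therefore the $\Omega$-coordinates of $U^{[\nu]}$ of level $l$ have degree at most $2al+1$. For $l<n$, combining this with Step~1 gives the bound $2w+3a(n-1)$.
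\end{proof}

Suppose that $G\in\calR$ has degree exactly $x\leq D$ in each $Y_i$ after reduction modulo $2$. The multiples of $G$ in $\calM/2\calM$ form an $\FF_2[T]$-module of rank $(D-x)^g$. Hence the image of $\calM$ in $\calR/\la2,G\ra$ has rank $R(x):=D^g-(D-x)^g$, and
\begin{equation}
\label{eq:rank}
\tfrac12\,gxD^{g-1}\leq R(x)\leq gxD^{g-1}\qquad\text{if } gx\leq D.
\end{equation}

\begin{lemma}
\label{lem:classes}
Let $\fra:=\la2,\Theta\ra\subseteq\calR$, and let $1\leq n\leq M$. Then the image $\overline{\calS}$ of $\calS$ in $\calR/\fra^n$ satisfies
\[ \log_2\#\overline{\calS}\leq n\,(2w+3an)\,R(2^\gamma n). \]
\end{lemma}

\begin{proof}
A polynomial lies in $\fra^n$ if and only if its $\Theta$-coordinates of each level $l<n$ are divisible by $2^{n-l}$. We first show, by induction on $s$, that
\begin{equation}
\label{eq:strict}
\calM\cap(2^s\calR+\fra^n)\subseteq2^s\calM+\fra^n\qquad\text{whenever } 0\leq s\leq n.
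\end{equation}
Let $s\geq1$, and let $P$ belong to the left side. Then $\Theta^n$ divides $P$ modulo $2$. The degree of $\Theta$ in each $Y_i$ does not drop modulo $2$, so we may write $P=\Theta^nQ+2P'$ with $P'\in\calM$. The description of $\fra^n$ by coordinates shows that $P'\in2^{s-1}\calR+\fra^{n-1}$. The inductive hypothesis applied to $P'$ gives \eqref{eq:strict}.

Now filter $\overline{\calS}$ by its intersections with the subgroups $2^s(\calR/\fra^n)$. For $0\leq s<n$, division by $2^s$ embeds the $s$-th graded piece in the free $\FF_2[T]$-module $\calR/\la2,\Theta^{n-s}\ra$. By \eqref{eq:strict}, this piece lies in the image of $\calM$, which has rank at most $R(2^\gamma n)$. So it maps injectively under projection to a suitable set of at most $R(2^\gamma n)$ coordinates. By Lemma~\ref{lem:coords}, all these coordinates have degree less than $2w+3an$. Summing the dimensions of the $n$ graded pieces proves the lemma.
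\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aux}]
The degree of $\Xi^M$ in each $Y_i$ lies between $2^{\gamma-1}M$ and $2^\gamma M$. By \eqref{eq:rank}, we can choose $N\geq\frac14g\,2^\gamma MD^{g-1}$ standard products that are linearly independent over $\FF_2[T]$ in $\calR/\la2,\Xi^M\ra$. Consider their linear combinations in which each coefficient is a polynomial of degree less than $w$ with integer coefficients in $[0,2^w)$. There are $2^{w^2N}$ of them.

Let $n:=13w$. Since $2^{16}>16\cdot13^3$, Lemma~\ref{lem:classes} and \eqref{eq:rank} give
\[ \log_2\#\overline{\calS}\leq4an^3g\,2^\gamma D^{g-1}<w^2N. \]
So two of the combinations are congruent modulo $\fra^n$. Divide their difference by the largest power of $2$ that divides all its integer coefficients, and call the result $P$. That power is less than $2^w$, so $P\in\calS\cap\fra^{12w}$. Property (b) holds by the choice of the standard products, and (a) holds because $gD+w\leq2^{32\ell}$.

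At a point as in (c), the number $P/2^{6w}$ is an algebraic integer, since $P\in\fra^{12w}$. On the other hand, the absolute values of all the standard products have sum at most $5^w$. So every complex conjugate of $P$ has absolute value at most $2^w\cdot4^w\cdot5^w<2^{6w}$. Hence $P$ vanishes at the point.
\end{proof}

\section{An upper bound for the depth}
\label{sec:upper}
Our goal in this section is the following bound, which implies Theorem~\ref{thm:degree}.

\begin{thm}
\label{thm:upper}
There is an absolute constant $C_1$ such that the depth $r$ of every irreducible factor of $\Delta_{qm,m}$ satisfies $r\leq C_1(k+k^3/q)$.
\end{thm}

To prove it, we must show that the polynomial of Proposition~\ref{prop:aux} does not vanish at the relevant points. We begin with a lemma about power series in characteristic $2$.

\begin{lemma}
\label{lem:series}
Let $\kappa\geq A$ and $L$ be positive integers with $3L^3<2^A$, and put $u:=y^{2^\kappa}\in\FF_2[[y]]$. Suppose that $\eta\in\FF_2[[y]]$ satisfies the following conditions:
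\begin{enumerate}[label=\textup{(\roman*)}]
\item $\eta$ is congruent modulo $u^{2^A}$ to a polynomial in $u^{2^{-A}}$;
\item the monomial $u^{2^b+2^{-b-1}}$ occurs in $\eta$ for every $0\leq b<A$.
\end{enumerate}
Let $Q\in\FF_2[X,Z]$ be nonzero of total degree at most $L$. Then $\ord_yQ(u,\eta)$ is divisible by $2^{\kappa-A}$ and is less than $2^{\kappa+A}$.
\end{lemma}

\begin{proof}
Write $\ord_u:=2^{-\kappa}\ord_y$. It suffices to show that $\ord_uQ(u,\eta)\leq3L^2$ when $Q$ is irreducible. Indeed, we then have $\ord_uQ(u,\eta)\leq3L^3<2^A$ for every $Q$, and the divisibility follows from (i).

The bound is clear if $Q$ does not involve $Z$. Otherwise, write $Q(X,Z)=Q_1(X,Z^{2^b})$, where $Q_1$ is irreducible and $Q_1':=\partial Q_1/\partial Z\neq0$. Then $2^b\leq L$, so $b<A$. The resultant of $Q_1$ and $Q_1'$ with respect to $Z$ is a nonzero polynomial in $X$ of degree at most $L^2$, and it lies in $\la Q_1,Q_1'\ra$.

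Suppose that $\ord_uQ_1(u,\eta^{2^b})>3L^2$. Then $\ord_uQ_1'(u,\eta^{2^b})\leq L^2$. By Hensel's Lemma, $Q_1(u,Z)$ has a simple root $\xi\in\FF_2[[y]]$ with $\ord_u(\xi-\eta^{2^b})>2L^2$. This root is separable over $\FF_2((u))$, while $\FF_2((y))$ is purely inseparable over that field. Hence $\xi\in\FF_2[[u]]$. But by (ii), the monomial $u^{4^b+1/2}$ occurs in $\eta^{2^b}$, and $4^b+1/2<2L^2$. This is a contradiction.
\end{proof}

In the next three lemmas, we write $m=g\rho$ with $g\geq2$, we fix $0\leq\gamma<\rho$, and we keep the notation of Section~\ref{sec:aux}. Elements of $\calR$ are evaluated at a point $(T,y)\in\calZ$ by setting $Y_i:=y_{i\rho}$. By \eqref{eq:mod2}, we then have
\begin{equation}
\label{eq:Us}
U_s\equiv F^{s\rho}(y)\qquad\text{and}\qquad\Theta\equiv F^{m-\rho+\gamma}(y)\pmod2 .
\end{equation}
As before, $\calO$ denotes the ring of integers of $\QQ_2(T,y)$.

\begin{lemma}
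\label{lem:Xi}
Suppose that $e\geq8$, and let $(T,y)\in\calZ$ have type $j\leq m-\rho+\gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $v(\Theta)\geq1/2$.
\item Suppose also that $\gamma=0$ or $j=m-\rho+\gamma$. Then $v(\Xi)\geq1/4$, and $\Xi=t^{x_0}H$ for an integer $0\leq x_0<e$ and an element $H\in\calO$ with
\[ H\equiv h:=\sum_{\substack{0\leq i<i'<m\\ i\equiv i'\ (\mathrm{mod}\ \rho)}}y_iy_{i'}\pmod{\la t,\Psi\ra}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F^m(y)\equiv f^m(y)-y=0\pmod 2$. So Lemma~\ref{lem:type} and \eqref{eq:linear} give
\[ v\big(F^{m-\rho+\gamma}(y)\big)\geq1-\frac{\rho-\gamma}{e}\geq\frac12, \]
and (a) follows from \eqref{eq:Us}.

For (b), let $\Psi_b$ and $h_b$ be the first and second elementary symmetric functions of the $g$ numbers $y_{i\rho+b}$. Then $\Psi_0=\Psi_\rho=\Psi$ and $h=\sum_{b<\rho}h_b$, and
\[ f(\Psi_b)=\Psi_{b+1}+2h_b. \]
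Since $f(x+2x')\equiv f(x)+2x'\pmod{2t\calO}$ for $x,x'\in\calO$, iterating gives $f^\rho(\Psi)-\Psi\equiv2h\pmod{2t\calO}$. We also have $f^\rho(\Psi)-\Psi\equiv F^\rho(\Psi)\pmod{2\Psi\calO}$. Finally, $v(\Theta)\geq2v(t)$ by (a), so
\[ F^\rho(\Psi)=F^{\rho-\gamma}(\Theta)\in t^{\rho-\gamma}\,\Theta\,(1+t\calO). \]
By Lemma~\ref{lem:facts}(b), these three facts show that $\Theta=t^{e-\rho+\gamma}H'$ with $H'\equiv h\pmod{\la t,\Psi\ra}$. If $\gamma=0$, then $\Xi=\Theta$, and we are done.

If $\gamma\geq1$, then $\Xi\equiv F^{j-1}(y)+t\pmod2$, and hence $v(\Xi)>v(t)$. From $\Theta=\Xi(\Xi-t)$ we get $v(\Xi)\geq1/2-1/e\geq1/4\geq2v(t)$. Thus $\Xi-t\in t(1+t\calO)$, and we may take $x_0=e-\rho+\gamma-1$.
\end{proof}

\begin{lemma}
\label{lem:nonzero}
Suppose that $g\geq4$, that $\rho\geq200\ell$, and that $e\geq2^{20}ga^3$. Let $(T,y)\in\calZ$ have type $j$, where
\[ m-2\rho+100\ell<j\leq m-\rho+\gamma, \]
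with equality on the right if $\gamma\geq1$. Then the polynomial $P$ of Proposition~\ref{prop:aux} does not vanish at $(T,y)$.
\end{lemma}

\begin{proof}
Put $A:=100\ell$, $L:=2^{32\ell}$, and $\kappa:=m/2$. By Proposition~\ref{prop:count},
\[ \calO/t\calO=\FF_2[y]/\la y^{2^{j-1}}\ra. \]
In this ring $F$ acts by squaring. Hence $U_s=y^{2^{s\rho}}$ and $y_i=\sum_{\alpha\preceq i}y^{2^\alpha}$ there. In particular, $U_{g/2}$ reduces to $u:=y^{2^\kappa}$. Let $H$ be as in Lemma~\ref{lem:Xi}, and let $\eta\in\FF_2[y]$ represent its image in $\calO/t\calO$.

\medskip
\textbf{Step 1}.
We claim that $\eta$ satisfies conditions (i) and (ii) of Lemma~\ref{lem:series}. Both $j-1$ and $m-\rho$ are at least $\kappa+A$, so $\eta\equiv h\pmod{u^{2^A}}$. When we expand $h$, we may therefore discard the terms $y^{2^\alpha}$ with $\alpha\geq m-\rho$.

For $\alpha<m-\rho$, let $n_b(\alpha)$ be the number of $0\leq i<m$ with $\alpha\preceq i$ and $i\equiv b\pmod\rho$. This number is even, because one of the top $\log_2g$ of the $k$ binary digits of $\alpha$ is zero. For $\alpha<\beta<m-\rho$, the product $y^{2^\alpha}y^{2^\beta}$ appears in $h$ with coefficient
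\[ \sum_{b<\rho}n_b(\alpha)n_b(\beta)-\#\{i<m:\alpha\preceq i\text{ and }\beta\preceq i\}. \]
This is odd if and only if $\alpha$ and $\beta$ have no zero digit in common among their $k$ digits. That condition forces $\alpha+\beta\geq m-1$, and it holds when $\alpha+\beta=m-1$. The square $(y^{2^\alpha})^2$ appears with coefficient
\[ \sum_{b<\rho}\binom{n_b(\alpha)}{2}\equiv\frac12\,\#\{i<m:\alpha\preceq i\}\pmod2. \]
This is odd only if $\alpha$ has exactly one zero digit, which forces $\alpha\geq\kappa-1$.

Distinct pairs $\alpha\leq\beta$ give distinct monomials. A product that survives modulo $u^{2^A}$ has $\beta<\kappa+A$, and hence $\alpha\geq\kappa-A$. This proves (i). The pairs $(\alpha,\beta)=(\kappa-1-b,\,\kappa+b)$ give (ii).

\medskip
\textbf{Step 2}.
Let $Q\in\FF_2[X_0,\ldots,X_{g-1},Z]$ be nonzero, of total degree at most $L$, and of degree less than $\deg_\Psi\Xi$ in $X_{g-1}$. We claim that $Q(U_0,\ldots,U_{g-1},H)\neq0$ in $\calO/t\calO$. Write
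\[ Q=\sum_{\varepsilon}Q_\varepsilon(X_{g/2},Z)\prod_{s\neq g/2}X_s^{\varepsilon_s} \]
with each $Q_\varepsilon\neq0$. After substituting $X_s=y^{2^{s\rho}}$ and $Z=\eta$, the term indexed by $\varepsilon$ has order
\begin{equation}
\label{eq:order}
\ord_yQ_\varepsilon(u,\eta)+\sum_{s\neq g/2}\varepsilon_s2^{s\rho}.
\end{equation}
By Lemma~\ref{lem:series}, the nonzero binary digits of the first summand lie in positions $[\kappa-A,\kappa+A)$. Those of $\varepsilon_s2^{s\rho}$ lie in positions $[s\rho,s\rho+A)$. These intervals are disjoint because $\rho\geq2A$, so the orders \eqref{eq:order} are distinct for distinct $\varepsilon$.

It remains to check that they are less than $2^{j-1}$. All the intervals except the one for $s=g-1$ end at or before $m-2\rho+A\leq j-1$. If $\gamma=0$, then $\varepsilon_{g-1}=0$. If $\gamma\geq1$, then $\varepsilon_{g-1}<2^{\gamma-1}$, so the digits of $\varepsilon_{g-1}2^{m-\rho}$ lie in $[m-\rho,j-1)$. This proves the claim.

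\medskip
\textbf{Step 3}.
Apply Lemma~\ref{lem:coords} with $\Omega=\Xi$ and $n=4M$. Since $2w+12aM\leq2^{20}ga^3\leq e$, we may discard terms from the $\Xi$-expansion of $P$ to obtain
\[ P\equiv P_0:=\sum_{l,\nu}p_{l,\nu}(T)\,\Xi^l\,U^{[\nu]}\pmod{\la2^{4M},\Xi^{4M}\ra}, \]
where each $p_{l,\nu}\in\ZZ[T]$ is nonzero of degree less than $e$. At our point, $v(P-P_0)\geq M$, because $v(\Xi)\geq1/4$.

By Lemmas~\ref{lem:facts}(b) and~\ref{lem:Xi}(b), there are integers $x(l,\nu)\geq0$ such that
\[ p_{l,\nu}(T)\,\Xi^l\,U^{[\nu]}\in t^{x(l,\nu)}\Big(H^l\prod_{s<g}U_s^{\nu_s}+t\calO\Big). \]
Let $x$ be the least of them. Since $P\notin\la2,\Xi^M\ra$, some $p_{l,\nu}$ with $l<M$ is nonzero modulo $2$, and hence $x<Me$. Now apply Step~2 to the sum of the monomials $Z^l\prod_sX_s^{\nu_s}$ with $x(l,\nu)=x$. We obtain
\[ v(P_0)<(x+1)\,v(t)\leq M. \]
Therefore $v(P)=v(P_0)$ is finite.
\end{proof}

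When $g=2$, the forms $U_{g/2}$ and $\Psi$ coincide, and we need a different argument. It uses the following theorem of Medvedev and Scanlon \cite[Theorem~6.24]{MS}. \emph{Let $\phi\in\CC[z]$ have degree at least $2$, and suppose that $\phi$ is not conjugate to a power map or to plus or minus a Chebyshev polynomial. Then every irreducible curve in $\CC^2$ that is periodic under $(\phi,\phi)$ and dominates both factors has the form $Y=G(X)$ or $X=G(Y)$, where $G$ is a polynomial commuting with an iterate of $\phi$.}

\begin{lemma}
\label{lem:two}
Let $P\in\ZZ[T,Y_0,Y_1]$ be nonzero of total degree at most $L$, where $m>2L^2$. If $(T,y)\in\calZ$ has type greater than $m/2$, then $P(T,y_0,y_{m/2})\neq0$.
\end{lemma}

\begin{proof}
Suppose otherwise. Since $[\QQ(T):\QQ]\geq e>L$, the specialization of $P$ at $T$ is nonzero. Let $P_1\in\QQ(T)[Y_0,Y_1]$ be an irreducible factor of it that vanishes at $(y_0,y_{m/2})$. The points $(T,y_i)$ all have the same type, so they are conjugate over $\QQ(T)$. Hence $P_1$ vanishes at the $m$ distinct points $(y_i,y_{i+m/2})$, and so do $P_1(Y_1,Y_0)$ and $P_1(f(Y_0),f(Y_1))$. By B\'ezout's Theorem, $P_1$ divides both of these polynomials.

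Thus the curve $P_1=0$ is symmetric and is mapped to itself by $(f,f)$. One of its geometric components is periodic, and since the components are Galois conjugate, all of them are. For the same reason they have a common bidegree, which by symmetry is $(d,d)$ for some $d\geq1$. The critical orbit of $f$ is infinite, so the theorem above applies. It shows that each component is the graph of a polynomial $G$ of degree $1$ that commutes with an iterate of $f$.

In the coordinate $z$, write $G(z)=\alpha z+\beta$, and suppose that $G$ commutes with $f_c^N$. Comparing the coefficients of $z^{2^N-1}$ gives $\beta=0$. Then $\alpha f_c^N(0)=f_c^N(0)\neq0$, so $\alpha=1$. Hence $y_0=y_{m/2}$, contradicting Proposition~\ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that the factor attached to $J$ has depth $r>C_1(k+k^3/q)$, where $C_1$ is large. Put $j:=m-r=\max J$. Let $\rho_1\leq m/2$ be the least power of $2$ with $\rho_1\geq r$, and set
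\[ (\rho,\gamma):=\begin{cases}
(\rho_1,\ \rho_1-r)&\text{if }\rho_1-r\leq100\log_2(2m/\rho_1),\\
(\rho_1/2,\ 0)&\text{otherwise.}
\end{cases} \]
Let $g:=m/\rho$, and let $P$ be given by Proposition~\ref{prop:aux}. In both cases,
\[ \rho\geq r/2,\qquad \gamma<\rho,\qquad \ell\leq101\log_2(2g)\leq202k,\qquad j\leq m-\rho+\gamma, \]
and the last inequality is an equality if $\gamma\geq1$.

By Lemma~\ref{lem:Xi}(a), we have $v(\Theta)\geq1/2$ at every point of the Galois orbit $\calZ_J$. So $\Theta^2/2$ is an algebraic integer at these points. By Lemma~\ref{lem:facts}(a) and Proposition~\ref{prop:aux}(c), the polynomial $P$ vanishes on $\calZ_J$.

\medskip
\textbf{Case 1}.
Suppose that $g=2$. Then $\ell\leq202$, so the degree of $P$ is bounded by an absolute constant. Since $m>r>C_1$, this contradicts Lemma~\ref{lem:two} when $C_1$ is large.

\medskip
\textbf{Case 2}.
Suppose that $g\geq4$. Since $e=qg\rho/2$, the conditions $\rho\geq200\ell$ and $e\geq2^{20}ga^3$ both hold when $C_1$ is large. If $\rho=\rho_1$, then $j\geq m-\rho>m-2\rho+100\ell$. If $\rho=\rho_1/2$, then
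\[ j-(m-2\rho)=\rho_1-r>100\log_2g=100\ell. \]
In either case, Lemma~\ref{lem:nonzero} shows that $P$ does not vanish at the points of type $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Theorem~\ref{thm:upper}, every factor has depth $r\leq2C_1k^3$. Different factors have different depths, so there are at most $2C_1k^3+1$ of them. A factor of depth $r$ has degree at least $q\,2^{m-r-3}$.
\end{proof}

\section{A lower bound for the depth}
\label{sec:lower}
We now show that a nonzero depth cannot be much smaller than $q$.

\begin{thm}
\label{thm:lower}
There is an absolute constant $C_2$ such that if $\Delta_{qm,m}$ has an irreducible factor of depth $r\geq1$, then $q\leq C_2r$.
\end{thm}

Throughout this section, we fix such a factor, with set of types $J$, and we put $j:=m-r$. We may assume that $q\geq4$. The letter $C$ denotes an absolute constant, which may change from line to line.

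Let $m_0:=2^m-2^{m/2}$, and let $X$ be the curve in the $(T,y)$-plane defined by
\[ \Phi:=\frac{f^m(y)-y}{f^{m/2}(y)-y}\in\ZZ[T,y], \]
which is monic of degree $m_0$ in $y$. The polynomial $\Phi_m(z,c)$ is irreducible over $\CC$ by a theorem of Bousch \cite{Bousch92}; see also \cite{Morton}. At $c=1/4$ the only parabolic cycle is the fixed point, so $\Phi_m(z,1/4)$ has simple roots. On the other hand, the quadratic extension $\CC(T)/\CC(c)$ is ramified at $c=1/4$. Hence $\Phi$ is also irreducible over $\CC$. Since $\lambda\neq1$ on $\calZ_J$, the curve $X$ is smooth at these points, with $T$ as a local coordinate.

We regard functions on $X$ as polynomials in $\lambda,T,y_0,\ldots,y_{m-1}$, with indices read modulo $m$. Let $\partial:=(\lambda-1)\,d/dT$. Differentiating $f^m(y_i)=y_i$ and the product defining $\lambda$ gives
\begin{equation}
\label{eq:deriv}
\begin{gathered}
\partial T=\lambda-1,\qquad
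\partial y_i=-\sum_{0\leq b<m}y_{i+b}\prod_{b<b'<m}(T+2y_{i+b'}),\\
\partial\lambda=\sum_{i<m}(\partial T+2\,\partial y_i)\prod_{i'\neq i}(T+2y_{i'}).
\end{gathered}
\end{equation}
In particular, $\partial$ preserves the ring $\ZZ[T,y]/\la\Phi\ra$. We will compare archimedean and $2$-adic estimates for a derivative of a second auxiliary polynomial.

\begin{lemma}
\label{lem:siegel}
There is a polynomial $P\in\ZZ[T,y_0,\ldots,y_{m-1}]$ of total degree at most $d:=m(q+1)$ that vanishes on $X$ to a finite order $s\geq3$ at each point of $\calZ_J$. Moreover, $P$ can be chosen so that all complex conjugates of the values of $\partial^sP$ at these points have absolute value at most $(2^mq)^{Cs}$.
\end{lemma}

\begin{proof}
Consider the $N:=qmm_0$ monomials
\[ \lambda^l\,T^i\prod_{2^b\preceq\nu}y_b\qquad(0\leq l<q,\quad0\leq i<m,\quad0\leq\nu<m_0). \]
Each has degree at most $d$ in $T,y_0,\ldots,y_{m-1}$. The last product is monic of degree $\nu$ in $y$, and $\lambda\equiv T^m\pmod2$. So the monomials are linearly independent in $\FF_2[T,y]/\la\Phi\ra$, and no nontrivial integer combination of them vanishes identically on $X$.

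Let $K$ be the number field generated by a point of $\calZ_J$. Since $m\notin J$, we have
\[ [K:\QQ]=\sum_{i\in J}e\,2^{i-1}\leq e\,(2^{m-1}-2^{m/2})\leq N/4. \]

Now treat $\lambda$ as an independent variable, and define $\partial$ on $\ZZ[\lambda,T,y_0,\ldots,y_{m-1}]$ by \eqref{eq:deriv}. For $Q$ in this ring, let $\|Q\|$ be obtained by replacing each coefficient by its absolute value and setting $\lambda=1$ and $T=y_i=4$. By Lemma~\ref{lem:facts}(a), this number bounds all complex conjugates of the values of $Q$ on $\calZ_J$. From \eqref{eq:deriv} we have
\begin{equation}
\label{eq:norm}
\|\partial Q\|\leq C^m(\deg Q)\,\|Q\|\qquad\text{and}\qquad\deg\partial Q\leq\deg Q+2m.
\end{equation}
Our monomials have degree at most $q+2m$ in these variables. So they and their first two derivatives have norm at most some integer $E\leq(2^mq)^C$.

The difference of two distinct integers of $K$ has a conjugate of absolute value at least $1$. By comparing volumes, at most $(2x+1)^{[K:\QQ]}$ integers of $K$ have all conjugates bounded by $x$. Put $B:=(3NE)^3$, and let $P$ run over the $(B+1)^N$ combinations of the monomials with integer coefficients in $[0,B]$. The value of $(P,\partial P,\partial^2P)$ at our point has at most $(3NEB)^{3N/4}=B^N$ possibilities. Subtracting two combinations with the same value, we obtain $P\neq0$ with $\|P\|\leq(2^mq)^C$ that vanishes to an order $s\geq3$ at the point, and hence at all its conjugates.

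The complex periodic points of $f$ satisfy $|y|\leq|T|+1$, and $T$ has degree $m_0$ on $X$. So $P$ has at most $dm_0$ poles, and hence at most $dm_0$ zeros. As $\#\calZ_J\geq e$, this gives $s\leq3\cdot2^m$. Applying \eqref{eq:norm} $s$ times now yields $\|\partial^sP\|\leq(2^mq)^{Cs}$.
\end{proof}

\begin{lemma}
\label{lem:schwarz}
Let $P$ and $s$ be as in Lemma~\ref{lem:siegel}. Then at every point of type $j$,
\[ v(\partial^sP)\geq s\Big(\frac{qm}{24(r+2)}-2\Big). \]
\end{lemma}

\begin{proof}
Put $\sigma:=1/(2r+4)$. Then $e\sigma>1$, because $e\geq2m>2r+4$. Let $\calD$ be the closed disk over $\CC_2$ consisting of $T=\infty$ and all $T$ with $v(t)\leq\sigma$. In the variables $\eta_i:=y_i/t$, the equations
\begin{equation}
\label{eq:eta}
\eta_i^2+\frac Tt\,\eta_i-\frac1t\,\eta_{i+1}=0\qquad(i\in\ZZ/m\ZZ)
\end{equation}
define an affinoid $\calX$, finite and flat of degree $2^m$ over $\calD$. Away from $T=\infty$, it is the part of the curve $f^m(y)=y$ lying over $\calD$.

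\medskip
\textbf{Step 1}.
We first separate the points of type $j$ from the other zeros of $\Lambda$. For $n\in\{j-1,j\}$, put $\xi_i:=\sum_{b\preceq n}\eta_{i+b}$. We claim that at each point of $\calX$,
\begin{equation}
\label{eq:gap}
\min_iv(\xi_i)>0\quad\Longrightarrow\quad\min_iv(\xi_i)\geq1/2.
\end{equation}

Suppose first that $v(t)\geq0$. Then the $y_i$ are integral, and $t\xi_i\equiv F^n(y_i)\pmod2$ by \eqref{eq:mod2}. If $v(\xi_i)>0$, then $v(F^n(y_i))>v(t)$. Since $F^m(y_i)\equiv0\pmod2$, equation~\eqref{eq:linear} gives $v(F^n(y_i))\geq1-(r+1)v(t)$. Hence $v(\xi_i)\geq1-(r+2)\sigma=1/2$.

Suppose next that $v(t)<0$ or $T=\infty$. Then the $\eta_i$ are integral by \eqref{eq:eta}, and summing those equations gives
\[ \xi_i^2+\frac Tt\,\xi_i-\frac1t\,\xi_{i+1}\equiv0\pmod2. \]
Choose $i$ with $v(\xi_i)$ minimal. If this minimum is positive and finite, then the middle term has strictly the smallest valuation, so $v(\xi_i)\geq1$. This proves \eqref{eq:gap}.

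By \eqref{eq:gap}, the locus $\calV_n$ where all $v(\xi_i)>0$ is a Weierstrass domain whose complement is a finite union of Laurent domains. So $\calV_n$ is a union of connected components of $\calX$, and so is $\calU:=\calV_j\smallsetminus\calV_{j-1}$. By Lemma~\ref{lem:type}, a point of $\calZ$ lies in $\calV_n$ if and only if its type is at most $n$. The points with $y=0$ lie in $\calV_{j-1}$, and $\Lambda/t^e$ is invertible above $T=\infty$. Therefore the zeros of $\Lambda/t^e$ on $\calU$ are exactly the points of type $j$. They are simple zeros, since all multiplicities in the proof of Proposition~\ref{prop:count} were found to be $1$.

\medskip
\textbf{Step 2}.
Let $Q:=P/\Lambda^s$. By Step~1, the function
\[ G:=t^{es-d}\,Q=\frac{P}{t^d}\Big(\frac{t^e}{\Lambda}\Big)^s \]
is analytic on all of $\calU$. Above the circle $v(t)=\sigma$, we have $v(y)>0$, because $F^m(y)\equiv0\pmod2$. So $v(\Lambda)=1$ there by \eqref{eq:LG}. Since $v(P)\geq0$ there as well, we have
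\begin{equation}
\label{eq:G}
v(G)\geq(es-d)\sigma-s
\end{equation}
above the circle. The coefficients of the characteristic polynomial of $G$ over $\calD$ are analytic on $\calD$, so they attain their maximum absolute values on the circle. Hence \eqref{eq:G} holds everywhere on $\calU$.

Because $q\geq4$ and $s\geq3$, we have $es-d\geq es/6$. At a point of type $j$, where $v(t)=1/e$, it follows that
\[ v(Q)\geq(es-d)\Big(\sigma-\frac1e\Big)-s\geq\frac{es\sigma}{6}-2s=s\Big(\frac{qm}{24(r+2)}-2\Big). \]
Finally, $\partial^sP=s!\,Q\,(\partial\Lambda)^s$ at this point, and $\partial\Lambda$ is integral by \eqref{eq:deriv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The product of the values of $\partial^sP$ over the Galois orbit $\calZ_J$ is a nonzero rational integer. By Lemma~\ref{lem:siegel}, its absolute value is at most $(2^mq)^{Cs\,\#\calZ_J}$. By Proposition~\ref{prop:count}, more than half of the points of $\calZ_J$ have type $j$. At these points Lemma~\ref{lem:schwarz} applies, and at the others $v(\partial^sP)\geq0$. Comparing the $2$-adic valuation of the product with its size, we obtain
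\[ \frac{qm}{r+2}\leq C(m+\log q). \]
Since $r+2\leq m$, this gives $q\leq C(r+2)+C\log q$, and hence $q\leq C_2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
If $\Delta_{qm,m}$ is reducible over $\QQ$, then one of its irreducible factors has depth $r\geq1$. Theorems~\ref{thm:upper} and~\ref{thm:lower} then give
\[ q\leq C_2r\leq C_1C_2\Big(k+\frac{k^3}{q}\Big). \]
This forces $q<Ck^{3/2}$ for an absolute constant $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre}
Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{BB}
D.~H.~Bailey and D.~J.~Broadhurst, \emph{Parallel integer relation detection: techniques and applications}, Math. Comp. \textbf{70} (2001), 1719--1736.

\bibitem{Bousch92}
T.~Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e de Paris-Sud, Orsay, 1992.

\bibitem{Bousch14}
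T.~Bousch, \emph{Les racines des composantes hyperboliques de $M$ sont des quarts d'entiers alg\'ebriques}, in Frontiers in Complex Dynamics, Princeton University Press, 2014.

\bibitem{BK}
X.~Buff and S.~Koch, \emph{Totally real points in the Mandelbrot set}, arXiv:2211.15725.

\bibitem{CDT}
F.~Calegari, V.~Dimitrov, and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem{Dob}
E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{DZ}
R.~Dvornicich and U.~Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

\bibitem{Hayes}
D.~R.~Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974), 77--91.

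\bibitem{KMST}
J.~Koizumi, Y.~Murakami, K.~Sano, and K.~Takehira, \emph{Irreducibility of polynomials defining parabolic parameters of period $3$}, arXiv:2408.04850.

\bibitem{KK}
I.~S.~Kotsireas and K.~Karamanos, \emph{Exact computation of the bifurcation point $B_4$ of the logistic map and the Bailey--Broadhurst conjectures}, Internat. J. Bifur. Chaos Appl. Sci. Engrg. \textbf{14} (2004), 2417--2423.

\bibitem{MS}
A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2) \textbf{179} (2014), 81--177.

\bibitem{MilnorBook}
J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem{Milnor14}
J.~Milnor, \emph{Arithmetic of unicritical polynomial maps}, in Frontiers in Complex Dynamics, Princeton University Press, 2014.

\bibitem{Morton}
P.~Morton, \emph{On certain algebraic curves related to polynomial maps}, Compositio Math. \textbf{103} (1996), 319--350; corrigendum, \textbf{147} (2011), 332--334.

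\bibitem{MV}
P.~Morton and F.~Vivaldi, \emph{Bifurcations and discriminants for polynomial maps}, Nonlinearity \textbf{8} (1995), 571--584.

\bibitem{MST}
Y.~Murakami, K.~Sano, and K.~Takehira, \emph{Arithmetic properties of multiplier polynomials for certain polynomial maps}, arXiv:2403.17315.

\bibitem{Sil}
J.~H.~Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in Mathematics 241, Springer, 2007.

\end{thebibliography}

\end{document}
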